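\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[a4paper]{geometry}
\usepackage{cite}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\vev}[1]{\left\langle #1\right\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\XX}{\mathbb{X}}

\begin{document}
\title{\bf Multi-Horndeski theories from Lovelock actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine, in any dimension and for any number of scalars, all scalar-tensor actions whose equations are of second order and analytic in the scalar gradients near zero. Apart from a first-order Lagrangian, each one is a sum of toroidal compactifications of Lovelock invariants, with a unique normal form labelled by Young diagrams. In four dimensions this proves that the known multi-Galileon terms are complete within this class. For one scalar we also remove the analyticity assumption, which extends Horndeski's theorem to all higher dimensions.
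\end{abstract}

\section{Introduction}

Galileons have second derivatives in their action and nevertheless obey second-order equations \cite{NRT}. This property survives the coupling to gravity if suitable curvature terms are added \cite{DEV,DDE}, and it survives the inclusion of arbitrary functions of the field and its kinetic term \cite{DGSZ}. In dimension $D=4$ the resulting generalized Galileons coincide with the theories of Horndeski \cite{KYY}, so they exhaust the second-order theories of a metric and one scalar \cite{Horndeski}. The corresponding statement for the metric alone is Lovelock's theorem, which holds for every $D$ \cite{Lovelock}.

Van Acoleyen and Van Doorsselaere linked the two subjects \cite{VV}. They showed that the covariant Galileons of \cite{DDE} appear in Kaluza-Klein compactifications of Lovelock gravity, with the dilaton as the Galileon. They also suggested that these terms are unique, and that further moduli would give multi-field Galileons. More general reductions have been studied since \cite{CGK,JDL}. Such constructions supply examples, but they leave open whether anything has been missed.

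With several scalars, terms have been missed more than once. Padilla and Sivanesan constructed generalized multi-Galileons and conjectured that they are complete \cite{PS}. A counterexample was found in \cite{KTY}. Allys then found further flat-space terms \cite{Allys} (see also \cite{AMM}), which Akama and Kobayashi made covariant \cite{AK}. For two scalars in $D=4$ the general form of the equations is known \cite{OTKY}, but the list of actions is conjectural \cite{Horndeski2}. For three or more scalars neither has been determined, and it has recently been suggested that still more terms are needed \cite{Katayama}. For $D>4$ we know of no completeness proof even with one scalar.

In this paper we prove the converse of the construction of \cite{VV}, for any $D$ and any number $N$ of scalars: up to a first-order Lagrangian, Lovelock compactifications generate \emph{all} second-order theories. For $N\geq2$ we assume that the equations are analytic around vanishing scalar gradients, as they are at each order of a derivative expansion. For $N=1$ smoothness is enough.

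The idea is to look only at the part of the equations of highest degree in second derivatives. This part obeys linear constraints that do not involve the background metric. They can therefore be solved with the representation theory of $GL(D)$, and Lorentz invariance can be imposed afterwards. In section \ref{sec3} we obtain a family of actions from Lovelock gravity. In section \ref{sec4} we derive the constraints, and in section \ref{sec5} we show that the family realizes every admissible leading part, so that a general theory can be reduced one degree at a time. Sections \ref{sec6} and \ref{sec7} treat $N=1$ and $D=4$. We begin with the notation and the precise statements.

\section{Generalized multi-Galileons}\label{sec2}

Let $p^I_\mu=\partial_\mu\phi^I$ and $X^{IJ}=g^{\mu\nu}p^I_\mu p^J_\nu$, with $I=1,\ldots,N$ and $D\geq2$. Antisymmetrized indices are conveniently handled with double forms, as in \cite{Li,CKRS}. We take two sets of anticommuting variables $\theta^\mu$ and $\bar\theta_\mu$, which commute with each other, and define
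\be
\begin{gathered}
\psi^I=\theta^\mu p^I_\mu\,,\qquad \bar\psi^I=\bar\theta_\mu p^{I\mu}\,,\qquad \Psi^{IJ}=\psi^{(I}\bar\psi^{J)}\,,\\
H^I=\theta^\mu\bar\theta_\nu\nabla_\mu\nabla^\nu\phi^I\,,\qquad
\rho=-\tfrac12\,\theta^\mu\theta^\nu\bar\theta_\alpha\bar\theta_\beta R_{\mu\nu}{}^{\alpha\beta}\,.
\end{gathered}
\ee
The objects $\Psi$, $H$ and $\rho$ all commute. We write $[\omega]_q$ for the part of $\omega$ with $q$ factors of $\theta$ and $q$ of $\bar\theta$. The bracket $\vev{\omega}$ replaces $\theta^{\mu_1}\cdots\theta^{\mu_q}\bar\theta_{\nu_1}\cdots\bar\theta_{\nu_q}$ by $\det(\delta^{\mu_i}_{\nu_j})$. Thus $\vev{H^I}=\Box\phi^I$ and $\vev{\rho}=-R$, and $(-2)^d\vev{\rho^d}$ is the Lovelock invariant of order $d$.

For a function $a(\phi)$, let $X_a$, $H_a$ and $\Psi_a$ be the same objects built from the single scalar $a$. For $r,q\geq0$ with $r+q=2s$ even, we set
\be\label{Q}
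Q_{r,q}[a]=\left[(X_a+2H_a+\rho)^s\right]_q
=\sum_i\frac{s!\;X_a^{s-q+i}(2H_a)^{q-2i}\rho^i}{(s-q+i)!\,(q-2i)!\,i!}\,,
\ee
which has degree $r$ in $a$. For one scalar, $\vev{Q_{r,q}}$ and $\vev{\Psi Q_{r,q}}$ are, up to normalization, the $\mathcal K$ and $\cL$ terms of \cite{VV}.

For several scalars we choose constant covectors $c_1,\ldots,c_b$ in field space and form
\be\label{basis}
\cL_{r,q,b}=\vev{Q_{r,q}[c_1\!\cdot\!\phi]\;\Psi_{c_1\cdot\phi}\cdots\Psi_{c_b\cdot\phi}}\,.
\ee
This expression is linear in the tensor $T=c_1^{\otimes r}\otimes(c_1\wedge\cdots\wedge c_b)^{\otimes2}$. Such tensors span the irreducible $GL(N)$ module with Young diagram
\be\label{tau}
\tau=(r+2,2^{b-1})\,,
\ee
where $2^{b-1}$ stands for $b-1$ rows of length two. The module is nonzero for $b\leq N$. We extend (\ref{basis}) linearly to all $T$ in it, and then allow the components of $T$ to be smooth functions of $\phi$.

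By a \emph{theory} we mean an action $\int\sqrt{-g}\,L$, where $L$ is a scalar under orientation-preserving diffeomorphisms and a smooth function of the fields and finitely many derivatives. Parity violation is allowed. The scalars range over a compact convex set with nonempty interior, and derivatives of order two and higher are unrestricted. Two theories are equivalent if they have the same Euler-Lagrange expressions. A theory is \emph{regular} if it is defined around $p=0$ and its equations, in an orthonormal frame, extend holomorphically in $p$ to a ball around the origin, smoothly in their other arguments. We will prove three statements.

\medskip\noindent{\bf (A)} \emph{Every regular theory with second-order equations is equivalent, for small gradients, to
\be\label{normal}
L=K(\phi,p,g)+\sum_{1\leq k\leq D/2}f_k(\phi)\vev{\rho^k}
+\sum_{\substack{q,b\geq1\\ q+b\leq D}}\ \sum_{\substack{r\geq0\\ r+q\ {\rm even}}}\cL_{r,q,b}\big[T_{r,q,b}(\phi)\big]\,,
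\ee
where $K$ is a first-order scalar. The sum over $r$ converges, and it is finite if the equations are polynomial in $p$. The $T_{r,q,b}$ and $f_k$ are unique, except for an additive constant in $f_{D/2}$.}

\medskip\noindent{\bf (B)} \emph{Each term of (\ref{normal}) other than $K$ is, up to a divergence, a finite linear combination of Lovelock invariants compactified on flat tori whose radii are functions of $\phi$. In particular, each has second-order equations.}

\medskip\noindent{\bf (C)} \emph{Let $N=1$ and $D\geq3$. Near any values of $\phi$ and $p$ with $X\neq0$, every theory with second-order equations, regular or not, is equivalent to
\be\label{single}
L=\sum_{q=0}^{D}\vev{\left[F_q(\phi,X+2H+\rho)\right]_q}
\ee
for some smooth functions $F_q$, expanded in the nilpotent quantity $2H+\rho$.}

\medskip
The series (\ref{normal}) has a compact description. We collect $\rho$, $H$ and $X$ in a symmetric matrix of size $N+1$,
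\be
\XX^{00}=\rho\,,\qquad \XX^{0I}=H^I\,,\qquad \XX^{IJ}=X^{IJ}\,,
\ee
and treat its entries as independent variables. Since $Q_{r,q}[c\cdot\phi]$ is the coefficient of $c_0^q$ in $(c_Ac_B\XX^{AB})^s$, both (\ref{normal}) and (\ref{single}) have the form
\be\label{closed}
L=K+\vev{G(\phi,\Psi,\XX)}\,,\qquad
\frac{\partial^2G}{\partial\XX^{AB}\partial\XX^{CD}}\ \mbox{ totally symmetric}\,,
\ee
with $G$ smooth in $\phi$ and $X$ and polynomial in $\Psi$, $H$ and $\rho$. We will see that every Lagrangian (\ref{closed}) has second-order equations.

\section{Decomposing a Lovelock action on a torus}\label{sec3}

We use the ansatz of \cite{VV} with a flat internal space and one additional circle:
\be\label{ansatz}
d\hat s^2=g_{\mu\nu}dx^\mu dx^\nu+a(\phi)^2\sum_{i=1}^n dy_i^2+f(\phi)^2dz^2\,,\qquad a,f>0\,.
\ee
The equations of the reduced Lovelock action follow from variations that do not depend on $y$ and $z$. They are therefore combinations of components of the Lovelock tensor of (\ref{ansatz}), with coefficients that depend on $\phi$, and so they are of second order. Let $\mathcal V$ be the linear span of all these reduced Lagrangians and of all divergences.

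We first leave out the circle. The nonzero curvature components with internal indices are $R_{\mu i}{}^{\nu j}=-\delta_i^j\nabla_\mu\nabla^\nu a/a$ and $R_{ij}{}^{kl}=-(\delta_i^k\delta_j^l-\delta_i^l\delta_j^k)X_a/a^2$. With $\eta=\theta^i\bar\theta_i$ this reads
\be\label{rhohat}
\rho'=\rho+2H_a\,\frac{\eta}{a}+X_a\,\frac{\eta^2}{a^2}\,.
\ee
In the bracket, $\eta^r$ contributes a factor $n!/(n-r)!$, which is zero for $r>n$.

To add the circle we apply (\ref{rhohat}) once more, now with a one-dimensional fibre. This turns $\vev{\rho'^d}$ into $f\vev{\rho'^d}+2d\vev{H_f\rho'^{d-1}}$, where the volume factor $f$ is included. The last term is a divergence by the Bianchi identity. Up to divergences we find
\be\label{reduced}
\sqrt{-\hat g}\,\vev{\hat\rho^{\,d}}\cong\sqrt{-g}\;f\sum_{r=0}^{\min(n,2d)}\frac{n!}{(n-r)!}\,a^{n-r}\vev{Q_{r,2d-r}[a]}\,.
\ee
Any smooth $f$ is a difference of two positive functions, so the prefactor is arbitrary. For $n\leq2d$ the last term of the sum is $n!f\vev{Q_{n,2d-n}[a]}$. Induction on $n$ then shows that $f\vev{Q_{r,q}[a]}\in\mathcal V$ for all $r$, $q$ and $f$. For $r=0$ these are the terms $f_k\vev{\rho^k}$.

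The factors of $\Psi$ come from the nonlinearity of the radius. Take $a=a_0+c\cdot\phi+\frac12B_{IJ}\phi^I\phi^J$, with $a_0$ large enough to make $a$ positive. Then $\vev{Q_{2d-q,q}[a]}=W(c+B\phi,B)$, where
\be
W(c,B)=\vev{\left[\left(c_Ic_JX^{IJ}+2c_IH^I+2B_{IJ}\Psi^{IJ}+\rho\right)^d\right]_q}\,.
\ee
The coefficients of a polynomial are finite linear combinations of its values. Hence every coefficient of $W(c+B\phi,B)$, as a polynomial in $c$ and $B$, lies in $\mathcal V$, even after multiplication by a function of $\phi$. The substitution $c\to c-B\phi$ only combines these coefficients with polynomials in $\phi$, so the same holds for $W(c,B)$. Taking the part of degree $b$ in $B$ and polarizing, we obtain
\be\label{inV}
f(\phi)\vev{Q_{r,q}[c\cdot\phi]\;\Psi^{I_1J_1}\cdots\Psi^{I_bJ_b}}\in\mathcal V
\ee
for all $r$, $q$ and $b$. This proves (B).

It also settles (\ref{closed}). A homogeneous polynomial in $\XX$ with totally symmetric Hessian has a totally symmetric coefficient tensor. It is thus a combination of powers $(c_Ac_B\XX^{AB})^s$, and every polynomial $G$ is covered by (\ref{inV}). For a smooth $G$, the equations at given values $(\phi_0,X_0)$ involve only finitely many derivatives of $G$ there. We may replace $G$ by a Taylor polynomial of sufficiently high total degree around $\phi=\phi_0$, $X=X_0$, $H=\rho=0$. This polynomial again obeys (\ref{closed}), so no higher derivatives appear.

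\section{The leading terms in the equations}\label{sec4}

We now start from an arbitrary theory with second-order equations. We denote the fields collectively by $\Phi^A$, their variations by $v=(h_{\mu\nu},\chi^I)$ and the Euler-Lagrange densities by $E_A$, with $E(v)=E_Av^A$. The linearization of Euler-Lagrange expressions,
\be
\delta E_A=\mathsf A^{\mu\nu}_{AB}\,\partial_\mu\partial_\nu v^B+\mathsf B^\mu_{AB}\,\partial_\mu v^B+\mathsf C_{AB}\,v^B\,,
\ee
is self-adjoint \cite{Olver}. In particular
\be\label{helm}
\mathsf A^{\mu\nu}_{AB}=\mathsf A^{\mu\nu}_{BA}\,,\qquad
\mathsf B^\mu_{(AB)}=\partial_\nu\mathsf A^{\mu\nu}_{AB}\,,
\ee
with a total derivative on the right. The first consequence is the known polynomial structure of the equations \cite{Lovelock,Horndeski,AD}, which we rederive in the form we need.

Let $\partial_{v,\xi}$ be the derivative in the direction $\delta(\partial_\mu\Phi)=\xi_\mu v$, and $\partial_{v,\xi\xi}$ the derivative in the direction $\delta(\partial_\mu\partial_\nu\Phi)=\xi_\mu\xi_\nu v$. We define
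\be
P(v_0,\ldots,v_k;\xi_1,\ldots,\xi_k)=\partial_{v_1,\xi_1\xi_1}\cdots\partial_{v_k,\xi_k\xi_k}E(v_0)\,.
\ee
By the first relation in (\ref{helm}), $P$ is totally symmetric in the $v$'s at fixed $\xi$'s. It is a quadratic form in each $\xi_i$, and we write $P_i[\xi]$ for the associated bilinear form evaluated on $(\xi,\xi_i)$.

Third derivatives must cancel in the second relation, which means $\zeta_\nu\partial_{v,\zeta\zeta}\mathsf A^{\mu\nu}=0$ for all $\zeta$. So the bilinear form in slot $i$ vanishes when one of its arguments is $\xi_{i'}$ with $i'\neq i$. It follows that $P$ is invariant under $\xi_i\to\xi_i+t\xi_{i'}$, and that a linear recombination of the $\xi_i$ multiplies $P$ by the squared determinant. In particular $P=0$ for $k>D$. The equations are thus polynomials of degree at most $D$ in second derivatives.

From now on $k\geq1$ is the actual degree, and we call $P$ the \emph{symbol}. It determines the part of the equations of degree $k$. Being tensor densities, the equations depend on derivatives of the metric only through $H$ and the curvature. The symbol therefore depends on $g$, $\phi$ and $p$, but not on $\partial g$, and $\partial_{v,\xi}$ acts on it as $\chi^I\xi_\mu\,\partial/\partial p^I_\mu$. Moreover $\partial_{v,\xi\xi}$ does not change the curvature when $v=(\xi_{(\mu}\zeta_{\nu)},0)$. By symmetry, $P$ vanishes when any one of its arguments is $(\xi_{i(\mu}\zeta_{\nu)},0)$.

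Next we take the part of degree $k$ in the second relation of (\ref{helm}). Only the action of $\partial_\nu$ on first derivatives contributes to it. We contract with $\xi_\mu v^Av^B$, insert $\partial_\mu\partial_\nu\Phi=\sum_it_i\,\xi_{i\mu}\xi_{i\nu}v_i$ and extract the coefficient of $t_1\cdots t_k$:
\be\label{master}
\partial_{v,\xi}P(v,v_1,\ldots,v_k)=\sum_{i=1}^k\partial_{v_i,\xi_i}P_i[\xi](v,v_1,\ldots,v_{i-1},v,v_{i+1},\ldots,v_k)\,.
\ee
For $\xi=\xi_1$ only the term $i=1$ survives. With $S(v;v',v'')=\partial_{v,\xi_1}P(v',v'',v_2,\ldots,v_k)$, polarization in $v$ gives
\be
S(v;v',v'')+S(v';v,v'')=2S(v'';v,v')\,.
\ee
Each of the three terms $S$ is then one third of their sum, so $S$ is totally symmetric.

We can now set all $v_i$ equal and regard $P$ as a polynomial of degree $k+1$ in $(h,\chi)$. In any linear coordinates with $\xi_i=dx^i$, and for $i\leq k$, we have found
\begin{align}
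&\frac{\partial P}{\partial h_{i\mu}}=0\,,\qquad
\frac{\partial^2P}{\partial p^I_i\,\partial h_{\mu\nu}}=0\,,\qquad
\frac{\partial^2P}{\partial p^I_i\,\partial\chi^J}=\frac{\partial^2P}{\partial p^J_i\,\partial\chi^I}\,,\label{C1}\\
&\chi^I\xi_\mu\frac{\partial P}{\partial p^I_\mu}=\sum_{i=1}^k\chi^I\frac{\partial P_i[\xi]}{\partial p^I_i}\,.\label{C2}
\end{align}
In these constraints $g$ and $\phi$ are only parameters. The constraints are covariant under $GL(D)\times GL(N)$. They hold separately for each degree $m$ in $h$, and for each homogeneous term of a Taylor expansion in $p$.

\section{Classification of the different terms}\label{sec5}

We solve (\ref{C1}) and (\ref{C2}) in appendix \ref{solve}. For $k=1$ and $m=0$, the Lorentz-invariant polynomial solutions are the symbols $-(\chi^I\xi_\mu\partial/\partial p^I_\mu)^2K$ of invariant first-order Lagrangians. In all other cases they form a sum of irreducible $GL(N)$ modules. For given $k$ and $m$, each of the following diagrams occurs at most once, and no other occurs:
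\be\label{table}
\begin{array}{lll}
m=0\,,\ k\geq2: & \tau=(k+1+2e,\,2^{b-1})\,, & k+b-1\leq D\,,\\[2pt]
1\leq m\leq k-1: & \tau=(k+1-m,\,2^{b-1})\,, & k+m+b-1\leq D\,,\\[2pt]
m=k: & \tau=(1)\,, & 2k\leq D\,,\\[2pt]
m=k+1: & \tau\ \mbox{trivial}\,, & 2k<D\,.
\end{array}
\ee
Here $e\geq0$ and $b\geq1$. The solutions in the last two lines do not depend on $p$.

In appendix \ref{symbols} we show that, for $q,b\geq1$ and $q+b\leq D$, the equations of $\cL_{r,q,b}[T]$ have degree $k$ and a symbol of degree $m$ in $h$, where
\be\label{km}
m=\max\left(0,\frac{q-r}{2}\right)\,,\qquad k=q+1-m\,.
\ee
We also show that the map from $T$ to the symbol is injective. Comparing (\ref{tau}) and (\ref{km}) with (\ref{table}), we see that the terms with $r\geq q$ match the first line one to one, and those with $r<q$ match the second line.

Now take a regular theory of degree $k$. We can remove the first two lines of its symbol by subtracting terms $\cL_{r,q,b}[T(\phi)]$, and for $k=1$ we remove the part with $m=0$ by subtracting some $K$. The coefficients follow from the symbol by fixed linear maps, so they are smooth in $\phi$. The series converge by appendix \ref{conv}, and the remaining theory is again regular.

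What is left of the symbol is given by a function $f(\phi)$ for $m=k+1$ and a covector $F_I(\phi)$ for $m=k$. Consider the Lagrangian $u(\phi)\vev{\rho^k}$. Its scalar equation is $\partial_Iu\vev{\rho^k}$. Its metric equation is $u$ times the Lovelock tensor $\mathcal G^{\mu\nu}$, plus a term linear in $\nabla\nabla u$ and of degree $k-1$ in the curvature. Since $\mathcal G^{\mu\nu}\not\equiv0$ for $2k<D$, we can normalize so that this Lagrangian has $(f,F_I)=(u,\partial_Iu)$, with $f$ absent for $2k=D$. We must show that every $(f,F_I)$ that occurs is of this form.

To do so we evaluate two identities at a point where $H^I$, the covariant derivative of the curvature and the symmetrized third derivatives of $\phi^I$ all vanish. There $\nabla H^I$ is linear in the curvature and in $p^I$. For $2k<D$ we use the Noether identity
\be\label{noether}
2\nabla_\mu E^{\mu\nu}=E_I\,p^{I\nu}\,.
\ee
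At our point, its part of degree $k$ in the curvature involves only the symbol. It has the form $(\partial_If\,\mathcal G^{\mu\nu}+F_IV^{\mu\nu})p^I_\mu=0$, where $V$ is a tensor built from the curvature that does not depend on the theory. The identity holds for $(u,\partial_Iu)$ with any $u$, so $V=-\mathcal G$. We conclude that $F_I=\partial_If$.

For $2k=D$ we linearize $E_I$ in the scalars at fixed metric, using covariant derivatives. Self-adjointness gives $2\mathsf C_{[IJ]}=\nabla_\mu\mathsf B^\mu_{[IJ]}$. The symbol does not depend on $p$, so $\mathsf B$ has degree less than $k$, and at our point so does its divergence. The part of degree $k$ reads $\partial_{[J}F_{I]}\vev{\rho^k}=0$. Hence $F_I$ is closed, and it is a gradient on our convex domain.

In both cases, subtracting a term $f_k\vev{\rho^k}$ removes the rest of the symbol and lowers the degree. After at most $D$ steps the equations depend only on $g$, $\phi$ and $p$. For any constant $\phi_0$, the remaining Lagrangian is then equal, up to a divergence, to its value at $\phi=\phi_0$ plus
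\be
\frac{1}{\sqrt{-g}}\int_0^1dt\,(\phi-\phi_0)^I\,E_I\big(g,\phi_0+t(\phi-\phi_0),tp\big)\,.
\ee
The integral is a first-order scalar. The Lagrangian at $\phi=\phi_0$ has equations built from $g$ alone, so it is equivalent to a cosmological constant. Both go into $K$, and we have arrived at (\ref{normal}).

For uniqueness, suppose that (\ref{normal}) has vanishing equations, and consider the terms with the largest $k$. Their symbols lie in different entries of (\ref{table}), or in the entry $k=1$, $m=0$ that belongs to $K$. They must vanish separately, which forces $T=0$ and $f_k=0$, or a constant $f_k$ if $2k=D$. Descending in $k$ completes the proof of (A).

\medskip
The terms with $b=1$ have a second form. The relation between the $\mathcal K$ and $\cL$ terms proved in the appendix of \cite{VV} reads, in our notation and for $a=c\cdot\phi$,
\be\label{KL}
\vev{Q_{r+2,q}[a]}=\frac{r+q+2}{r+2}\vev{\Psi_aQ_{r,q}[a]}+\nabla_\mu J^\mu\,,
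\ee
where $J^\mu$ is a contraction of $\nabla a$ with $Q_{r+1,q-1}[a]$. With a coefficient $T(\phi)$, the divergence leaves a term $\partial_IT\,p^I_\mu J^\mu$. By the counting in appendix \ref{symbols}, this term does not affect the symbol if $m=0$, and it adds only a part of degree $m-1$ in $h$ if $m\geq1$. So if we work downwards in $m$ at each step, (A) also holds with $\cL_{r,q,1}$ replaced by $\vev{Q_{r+2,q}}$, contracted with a totally symmetric tensor.

\section{A single scalar}\label{sec6}

We now prove (C). Section \ref{sec4} did not use regularity. For $m\geq1$, appendix \ref{solve} shows that every polynomial solution of the constraints, invariant or not, has degree at most $2D$ in $p$. Applying this to the Taylor expansion around each point, we see that a smooth solution with $m\geq1$ is a polynomial. These parts of the symbol are therefore given by (\ref{table}). They are removed as before, using (\ref{KL}), by terms (\ref{single}) with $F_q$ polynomial in its second argument. Notice that the argument for $f$ and $F_I$ works at any value of $p$.

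Consider next $m=0$ and $k\geq2$. As a function of the $\xi_i$, the symbol lies in the $GL(D)$ module $(2^k)$. On restriction to the orthogonal complement of $p$, this module splits into $(2^k)$, $(2^{k-1},1)$ and $(2^{k-1})$, of which only the last is present for $k=D$. The middle one has no $SO(D-1)$ invariant and the others have one each (see appendix \ref{solve}). Hence
\be
P=\chi^{k+1}\Big(\gamma(\phi,X)\,|\Xi|^2+\beta(\phi,X)\,|\iota_p\Xi|^2\Big)\,,\qquad\Xi=\xi_1\wedge\cdots\wedge\xi_k\,.
\ee
For $k=D$ only $\gamma+X\beta$ matters. For $k<D$ we use an orthonormal frame with $\xi_i=dx^i$, suppress the signs of the metric, and put $Z=\sum_{i\leq k}p_i^2$. For $j>k$ we have $P_i[dx^j]=\chi^{k+1}\beta p_ip_j$, and (\ref{C2}) becomes $2p_j(\gamma_X+\beta_XZ)=p_j(2\beta_XZ+k\beta)$. Thus $k\beta=2\gamma_X$.

The term $q=k-1$ of (\ref{single}) has the leading part $U(\phi,X)\vev{H^{k-1}}$, with $U$ a constant multiple of $\partial_X^{k-1}F_q$. Its symbol is a linear differential operator acting on $U$, so it is fixed by its values on monomials. For $U=X^{e+1}$, relation (\ref{KL}) gives
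\be
X^{e+1}\vev{H^{k-1}}\cong\frac{2(e+1)}{k+2e+1}\,X^e\vev{\Psi H^{k-1}}
\ee
in flat space. By (\ref{Ew}) we then have $\gamma+X\beta=-2(k-1)!\,(e+1)(k+2e)X^e$. For general $U$ it follows that
\be
\gamma=-2\,k!\,U_X\quad(k<D)\,,\qquad
\gamma+X\beta=-2(k-1)!\,(k+2X\partial_X)U_X\quad(k=D)\,.
\ee
For $X\neq0$ these ordinary differential equations can be solved for $U$, and then for $F_q$. So we can lower the degree to $k=1$.

At $k=1$ the part with $m=0$ does not contribute to (\ref{noether}) at a point with $H=0$. We can therefore remove the parts with $m\geq1$ by a term $f_1\vev{\rho}$. The metric equation is then of first order, and for $D\geq3$ covariance gives
\be
E^{\mu\nu}=\sqrt{-g}\,\big(\alpha_1(\phi,X)\,g^{\mu\nu}+\alpha_2(\phi,X)\,p^\mu p^\nu\big)\,.
\ee
Self-adjointness requires $\partial E^{\mu\nu}/\partial g_{\alpha\beta}$ to be symmetric in the two pairs, which means $\alpha_2=-2\partial_X\alpha_1$. This is the metric equation of $F_0=2\alpha_1$. After subtracting that term we have $E^{\mu\nu}=0$, and (\ref{noether}) makes the scalar equation vanish as well. This proves (C).

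The Lagrangians (\ref{single}) are the generalized Galileons of \cite{DGSZ}, together with the Lovelock invariants multiplied by functions of $\phi$. We have shown that they are complete in every dimension $D\geq3$.

\section{The terms for $D=4$}\label{sec7}

In four dimensions the allowed pairs $(q,b)$ are $(1,1)$, $(2,1)$, $(3,1)$, $(1,2)$, $(2,2)$ and $(1,3)$. We use (\ref{KL}) for the first three and sum over $r$. With a comma for the symmetrized derivative with respect to $X^{IJ}$, the general regular theory is
\begin{align}
L={}&K+f(\phi)\vev{\rho^2}\nonumber\\
&+\vev{G_{3I}H^I}+\vev{G_4\rho+2G_{4,IJ}H^IH^J}+\vev{G_{5I}H^I\rho+\tfrac23G_{5I,JK}H^IH^JH^K}\nonumber\\
&+\vev{A_IH^I}+\vev{B\rho+2B_{,IJ}H^IH^J}+\vev{C_IH^I}\,.\label{four}
\end{align}
All coefficients in the last two lines depend on $\phi$ and $X$. In addition, $A_I$ and $B$ are quadratic in $\Psi$, and $C_I$ is cubic. The quantities
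\be
G_{3I,JK}\,,\quad G_{4,IJ,KL}\,,\quad G_{5I,JK}\,,\quad A_{I,JK}\,,\quad B_{,IJ,KL}\,,\quad C_{I,JK}
\ee
are totally symmetric.

The first line contains the first-order terms and the Gauss-Bonnet coupling. The second line is the action of Padilla and Sivanesan \cite{PS}. The third consists of the three terms of Allys, Akama and Kobayashi \cite{Allys,AK}. So these Lagrangians were known, and what is new here is that \emph{there are no others} among regular theories, for any $N$. In particular, the further cubic terms contemplated in \cite{Katayama} cannot give new regular theories.

For $N=2$ the term with $C_I$ vanishes, and (\ref{four}) is the general regular bi-Horndeski action. The multi-field DBI Galileons of \cite{RMK} are regular, so they can be brought to the form (\ref{four}), a point that was left open in \cite{AK}. Finally, parity can only be violated through $K$, and by (\ref{normal}) this is true in every dimension.

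\section{Conclusions}

Lovelock compactifications were known to produce Galileons. We have shown that, together with first-order Lagrangians, they produce every regular second-order theory of a metric and any number of scalars, in any dimension. The general action takes the one-line form (\ref{closed}). Its independent couplings are listed in (\ref{normal}): besides $K$ and the Lovelock couplings, there is one family for each pair $(q,b)$ with $q+b\leq D$ and $b\leq N$. This gives $D(D-1)/2$ families once $N\geq D-1$.

One case remains open. For $N\geq2$, our completeness proof does not cover theories that are singular at vanishing gradients or not analytic there. Every smooth solution of (\ref{closed}) still gives second-order equations, but we have not shown that these exhaust the non-regular theories. For $N=1$ there is no such gap. It would also be interesting to include the Kaluza-Klein vectors, since only the gauge condition in (\ref{C1}) and the dependence of the symbol on first derivatives are specific to our field content.

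As in \cite{VV}, the extra dimensions serve here as a way of generating actions. Different terms may require different tori, and we do not claim that a given theory is the low-energy limit of one particular compactification.

\appendix
\numberwithin{equation}{section}
\section{Appendix}

\subsection{Solution of the constraints}\label{solve}

We write $S_\lambda$ for the irreducible module with Young diagram $\lambda$, and use four classical facts \cite{GW,Macdonald}.
\begin{enumerate}
\item The polynomials in $n$ vectors of $\mathbb R^N$ decompose as $\bigoplus_\tau S_\tau(\mathbb R^N)\otimes S_\tau(\mathbb R^n)$.
\item The polynomials of degree $m$ in a symmetric matrix contain each diagram with $2m$ boxes and even rows once, and no other diagram.
\item A rectangular diagram occurs in $S_\sigma\otimes S_\nu$ only if $\sigma$ and $\nu$ are complementary in the rectangle, and then it occurs once.
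\item $S_\lambda(\mathbb R^D)$ contains a vector invariant under the orthogonal Lie algebra (of any signature) if and only if $\lambda_1,\ldots,\lambda_D$ all have the same parity. This vector is unique up to scale.
\end{enumerate}

The polynomial solutions of (\ref{C1}) and (\ref{C2}) form a $GL(D)$ module, so it suffices to find its highest weight vectors. Let $P$ be one, of weight $\lambda$. It is invariant under adding a multiple of the component $\mu$ to a later component $\nu$, simultaneously in $\xi_i$, $p$ and $h$. These operations and recombinations of the $\xi_i$ bring generic covectors to $\xi_i=dx^i$. Hence $P$ is determined by its value $\hat P$ at that point.

In what follows $1\leq i\leq k<j\leq D$. We put $p_0^I=\chi^I$ and $\cD_{\alpha\beta}=p^I_\alpha\,\partial/\partial p^I_\beta$. The polynomial $\hat P$ is a highest weight vector for $GL(k)\times GL(D-k)$, of weight $\lambda-(2^k)$.

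Invariance under adding the component $i$ to the component $j$ gives
\be
2P_i[dx^j]=-\cD_{ij}\hat P+\ldots\,,
\ee
where the dots come from the variation of $h$. They are absent for $m=0$. For $m\geq1$ they do not depend on $p_i$, by (\ref{C1}). In either case they drop out of (\ref{C2}). Using $[\cD_{0i},\cD_{ij}]=\cD_{0j}$, that constraint becomes
\be\label{key}
(k+2)\,\cD_{0j}\hat P+\sum_i\cD_{ij}\cD_{0i}\hat P=0\,.
\ee

\paragraph{The case $m=0$.}
By (\ref{C1}), the coefficients of $\hat P$ are totally symmetric in the field indices carried by $\chi,p_1,\ldots,p_k$. So $\hat P=\cD_{10}^{d_1}\cdots\cD_{k0}^{d_k}F$ for a polynomial $F(\chi,p_{k+1},\ldots,p_D)$. Such polarizations are injective. The conditions $\cD_{1i}\hat P=0$ for $i\geq2$ therefore force $d_2=\cdots=d_k=0$. Writing $d=d_1$, we have $\hat P=\cD_{10}^dF$, with $F$ of degree $k+1+d$ in $\chi$. The commutation relations give
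\be
\cD_{01}\hat P=d(k+2)\,\cD_{10}^{d-1}F\,,\qquad
\cD_{0j}\hat P=\cD_{10}^d\cD_{0j}F-d\,\cD_{10}^{d-1}\cD_{1j}F\,.
\ee
In (\ref{key}) the terms with $\cD_{1j}F$ cancel, and we are left with $\cD_{0j}F=0$. So $F$ is a highest weight vector for the group $GL(D-k+1)$ that acts on $(\chi,p_{k+1},\ldots,p_D)$. By fact 1, the highest weight solutions of weight
\be\label{lambda}
\lambda=(2+d,\,2^{k-1},\,\nu)
\ee
embed in the single $GL(N)$ module with diagram $\tau=(k+1+d,\nu)$.

For $k\geq2$ we have $\lambda_k=2$. By fact 4, a Lorentz invariant then requires $d=2e$ and $\nu=(2^{b-1})$, with $k+b-1\leq D$. This is the first line of (\ref{table}).

For $k=1$, put $K=F(p_1,p_2,\ldots,p_D)$. This is a highest weight vector of weight $\lambda$, and $\cD_{01}^2K$ is a nonzero multiple of $\cD_{10}^dF$. The image of the equivariant map $K\mapsto-(\chi^I\xi_\mu\partial/\partial p^I_\mu)^2K$ thus contains all highest weight solutions, and hence all solutions. It has a $GL(D)$-equivariant right inverse on them, so invariant solutions come from invariant $K$.

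\paragraph{The case $m\geq1$.}
By (\ref{C1}), $\hat P$ depends only on $\chi$, $p_j$ and $h_{jj'}$. Hence $\lambda=(2^k,\nu)$ with $\nu_1\leq2$, which bounds the degree in $p$ by $2D$. Equation (\ref{key}) reduces to $\cD_{0j}\hat P=0$. Let $l=k+1-m$ be the degree in $\chi$. By fact 1, the polynomials in $(\chi,p_j)$ of this degree that are annihilated by all $\cD_{0j}$ form the module
\be
\bigoplus_{\nu'}S_{(l,\nu')}(\mathbb R^N)\otimes S_{\nu'}(\mathbb R^{D-k})\,,\qquad\nu'_1\leq l\,.
\ee
So $S_\nu$ must occur in $S_\sigma\otimes S_{\nu'}$, where $\sigma$ is one of the diagrams of fact 2.

For a Lorentz invariant, fact 4 makes $\nu$ a rectangle of width two. Fact 3 then gives $\sigma=(2^m)$, $\nu'=(2^{b-1})$ and $\nu=(2^{m+b-1})$, with multiplicity one. The $GL(N)$ diagram is $(l,2^{b-1})$, and $\lambda$ has $k+m+b-1\leq D$ rows. If $l\leq1$ we need $b=1$, and then $P$ does not depend on $p$. These are the last three lines of (\ref{table}).

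\subsection{The symbol of $\cL_{r,q,b}$}\label{symbols}

We give weight $n-1$ to a derivative of order $n\geq1$, and weight zero to undifferentiated fields. A total derivative raises the weight by at most one, and by exactly one only when it acts on a differentiated field. A Lagrangian of degree $k-1$ in second derivatives therefore has equations of weight at most $k$. Their part of weight $k$ follows from the part of the Lagrangian of degree $k-1$. In computing it we may freeze $g$ and $\phi$ in the coefficients, replace $H$ by $\partial\partial\phi$, and keep only $\partial\partial g$ in the curvature. For second-order equations, the weight is just the degree.

Let $\kappa=\min(r,q)+1$ and $e=\max(0,(r-q)/2)$, with $m$ as in (\ref{km}). We take $c_i\cdot\phi=\phi^i$ and write $w=\phi^1$. By (\ref{Q}), the part of (\ref{basis}) of highest degree is a positive integer times
\be\label{top}
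X_w^e\vev{\Psi_wH_w^{\kappa-1}\rho^m\,\Psi_{\phi^2}\cdots\Psi_{\phi^b}}\,.
\ee
Its degree is $\kappa-1+m=k-1$, and after freezing it contains the metric $m$ times. The equations thus have degree at most $k$, with a symbol of degree $m$ in $h$. The map from $T$ to this symbol is $GL(N)$-equivariant and $T$ ranges over an irreducible module, so we only have to show that the map is nonzero.

This is a polynomial statement, and after a complex change of basis we may take $g_{\mu\nu}=\delta_{\mu\nu}$. Let $w$ depend only on $x^1,\ldots,x^\kappa$. Let the curvature and the gradients of $\phi^2,\ldots,\phi^b$ be constant and supported in the other $D-\kappa$ directions. Since $\kappa+2m=q+1$, the condition $q+b\leq D$ is precisely $2m+b-1\leq D-\kappa$. So we can choose them with $\vev{\rho^m\Psi_{\phi^2}\cdots\Psi_{\phi^b}}=1$. Then (\ref{top}) reduces to $(\kappa-1)!\,X^ep_\alpha p_\beta C^{\alpha\beta}$, where $p=\partial w$ and $C$ is the cofactor matrix of the $\kappa\times\kappa$ Hessian of $w$.

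Let $\Delta$ be the determinant of this Hessian. We have $\partial_\alpha C^{\alpha\beta}=0$ and $C^{\alpha\beta}\partial_\beta p_\gamma=\Delta\,\delta^\alpha_\gamma$, which imply
\be
\partial_\alpha\big(X^ep_\beta C^{\alpha\beta}\big)=(\kappa+2e)X^e\Delta\,,\qquad
\delta\big(X^e\Delta\big)=\partial_\alpha\big(X^eC^{\alpha\beta}\delta p_\beta\big)\,.
\ee
By the first identity, $X^ep_\alpha p_\beta C^{\alpha\beta}\cong-(\kappa+2e)\,wX^e\Delta$. By both together, the Euler-Lagrange expression of $wX^e\Delta$ is $(\kappa+2e+1)X^e\Delta$. The leading part of the $w$ equation of (\ref{top}) is therefore
\be\label{Ew}
E_w=-(\kappa-1)!\,(\kappa+2e)(\kappa+2e+1)\,X^e\Delta\neq0\,.
\ee

\subsection{Convergence}\label{conv}

Only the case $m=0$ involves infinite sums. Below, $M$ denotes constants that do not depend on the order of the expansion. By Cauchy's estimates, the part of the symbol of degree $n$ in $p$ is bounded by $M^{n+1}$ on the product of the complex unit balls in $p$, $\chi$ and the $\xi_i$. We use the $L^2$ norm on this product, which is invariant under $U(N)\times U(D)$. For polynomials of degree $O(n)$ in a fixed number of variables, it differs from the supremum norm by a factor of at most $M^{n+1}$. Inequivalent irreducible components are orthogonal, so each of them obeys a bound of the same form.

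Let $k\geq2$. By Schur's lemma, the ratio of the norm of the symbol to the tensor norm of $T$ is constant on each module (\ref{tau}). For the tensor used in appendix \ref{symbols}, the norm of $T$ does not depend on $r$, and (\ref{Ew}) bounds the norm of the symbol from below by $M^{-r-1}$. Hence $\|T_{r,q,b}\|\leq M^{r+1}$. There are finitely many pairs $(q,b)$, and the coefficients in (\ref{Q}) grow polynomially in $r$. The series therefore converges to a holomorphic function for small $X^{IJ}$.

For $k=1$ we apply the same argument to the modules $S_\lambda(\mathbb R^N)\otimes S_\lambda(\mathbb R^D)$ of fact 1, with $\lambda_1\geq2$. For a highest weight vector $K$, the symbol at $\chi=p_1$ and $\xi=dx^1$ equals $-\lambda_1(\lambda_1-1)K$. This supplies the lower bound, so the series for $K$ converges for small $p$.

The same estimates hold for every derivative with respect to $\phi$, with a common radius of convergence. The equations can thus be computed term by term, and the theory that remains after each subtraction is regular.

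\end{document}
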